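\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IC}{IC}
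\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\newcommand{\clpol}[1]{\overline{\Pol(#1)}}

\title{Formal nefness for arbitrary structure groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Li's total-quotient criterion for formal flags on a Hodge--Lefschetz module from chains to arbitrary finite posets, with auxiliary bundles that may be nef or formal, and from general linear groups to all reductive groups. We also prove a transfer theorem for every representation $U$ of every connected linear algebraic group: any nefness statement that follows from the nefness of $U$ for principal bundles on curves holds for formal principal bundles as well, provided $U$ is totally nef. When $\PP(U)$ has finitely many orbits, total nefness can be checked on their closures. As an application, we obtain Fulton--Lazarsfeld positivity and Lorentzian polynomials for the classes of all invariant cones in $U$.
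\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be a nef vector bundle on a complex projective variety. All quotients of its tensor powers are nef, and extra structure on $E$, such as a system of subbundles or a bilinear form, produces many further nef bundles. We ask which of these implications survive when only Chern classes are given.

Let $V$ be a Hodge--Lefschetz module with polarizing cone $\cC$. A formal bundle $F$ on $V$ is a list of commuting Chern operators. It is \emph{formally nef} if $\cC+\R_{>0}\xi$ polarizes its projective bundle module, where $\xi$ is the hyperplane operator. Larson and Partida verified this condition for tautological classes of matroids \cite{LP}, Larson and Stapledon derived Schur positivity from it \cite{LS}, and Li and Zheng showed that it is preserved by direct sums \cite[Proposition~8.14]{LZ}. It does not pass to quotients: the bundle $\OO(2)\oplus\OO(-1)$ on $\PP^1$ is formally nef \cite[Remark~3.2]{Li}. Li's total-quotient criterion \cite[Theorem~1.1]{Li} shows that for flags this is the only obstruction. It states that if all partial sums $G_1\oplus\dots\oplus G_j$ are formally nef, then so is $\bigoplus_iG_i\boxtimes W_i$ for every flag $W_1\twoheadrightarrow\dots\twoheadrightarrow W_s$ of globally generated bundles on a smooth projective variety.

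\subsection*{Posets of quotients}
Let $\Pi$ be a finite poset and let $(G_p)_{p\in\Pi}$ be formal bundles of positive rank. For an order ideal (a downward closed subset) $I\subseteq\Pi$, put $F_I=\bigoplus_{p\in I}G_p$. All Chern operators below commute with one another and with $\cC$.

\begin{theorem}[Total-quotient criterion for posets]\label{thm:poset}
The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $F_I$ is formally nef for every nonempty order ideal $I$.
\item Let $W$ be a nef vector bundle on a smooth projective variety $B$, and let $(W_p)_{p\in\Pi}$ be quotient bundles of $W$ such that $W\to W_q$ factors through $W_p$ whenever $p\le q$. Then $\bigoplus_pG_p\boxtimes W_p$, if of positive rank, is formally nef over $(V\otimes H^*(B,\R),\,\cC+\Amp(B))$.
\item For every finite poset $\Pi'$ and every family $(G'_q)_{q\in\Pi'}$ on $V$ satisfying {\rm(a)}, the family $(G_p\otimes G'_q)$ indexed by $\Pi\times\Pi'$ satisfies {\rm(a)}.
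\end{enumerate}
\end{theorem}

Li's criterion is the equivalence of (a) and (b) for a chain and globally generated $W$. Its proof shortens the chain by means of two determinantal resolutions. Ours rests on a criterion of Nakai type (Proposition~\ref{prop:nakai}), which applies to any structure group.

\subsection*{The transfer theorem}
Let $\Gamma$ be a connected complex linear algebraic group and put $R=H^*_\Gamma(\mathrm{pt},\R)$. A \emph{formal $\Gamma$-bundle} is an action of $R$ on $V$ by characteristic operators. For example, a formal flag is a formal bundle for a parabolic subgroup of $\mathrm{GL}_n$. Each smooth projective $\Gamma$-variety $Y$ then has an associated module
\[
V[Y]=V\otimes_RH^*_\Gamma(Y,\R),
\]
with a distinguished cone $\Pol(Y)$ of polarizing classes. An equivariant vector bundle $E$ is \emph{totally nef} if $f^*\OO(1)\in\clpol Y$ for every equivariant morphism $f\colon Y\to\PP(E)$ from such a variety. On a smooth base this implies formal nefness. Representations are regarded as equivariant bundles on a point.

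For an actual principal $\Gamma$-bundle $\cP$, a subscript $\cP$ denotes the associated bundle.

\begin{theorem}[Transfer]\label{thm:transfer}
Let $U\ne0$ be a representation of $\Gamma$, and let $E$ be an equivariant vector bundle on a projective $\Gamma$-variety $X$. Suppose that $E_\cP$ is nef on $X_\cP$ for every principal $\Gamma$-bundle $\cP$ on a smooth projective curve such that $U_\cP$ is nef. Then $E$ is totally nef for every formal $\Gamma$-bundle for which $U$ is totally nef.
\end{theorem}

There is no restriction on $\Gamma$, $U$ or $X$. The condition on the formal bundle cannot be weakened, since one may take for $E$ any line bundle $f^*\OO(1)$ with $f\colon Y\to\PP(U)$. Li's specialization theorem \cite[Theorem~1.2]{Li} transfers nef bundles from a partial flag variety, using that its diagonal is a top Chern class. We use instead a version for quotient stacks of the duality between pseudoeffective divisors and movable curves \cite{BDPP}.

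\subsection*{Finite criteria}
When there are finitely many orbits, total nefness can be read off from finitely many modules.

\begin{theorem}[Orbit criterion]\label{thm:orbit}
Let $L$ be an ample equivariant line bundle on a projective $\Gamma$-variety with finitely many orbits. Then $L$ is totally nef if and only if $h+c_1(L)$ satisfies hard Lefschetz on $V\otimes_R\IH^*_\Gamma(\overline O,\mathcal E)$ for every $h\in\cC$, every orbit $O$, and every irreducible equivariant local system $\mathcal E$ on $O$.
\end{theorem}

For a parabolic subgroup of a reductive group, Schubert varieties suffice, although $\PP(U)$ usually has infinitely many orbits.

\begin{theorem}[Schubert criterion]\label{thm:schubert}
Let $\Gamma$ be a parabolic subgroup of a connected reductive group $\bG$, let $U$ be an irreducible representation of $\bG$, and let $\bG/\bP\subseteq\PP(U)$ be the closed orbit. Then $U$ is totally nef if and only if $h+\xi$ satisfies hard Lefschetz on $V\otimes_R\IH^*_\Gamma(\Omega)$ for every $h\in\cC$ and every $\Gamma$-stable Schubert variety $\Omega\subseteq\bG/\bP$.
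\end{theorem}

For the standard representation of $\mathrm{GL}_n$, these Schubert varieties are the projectivizations of the total quotients, and the condition is Li's. For other representations, formal nefness of all quotient representations is not enough (Remark~\ref{rem:sharp}). We do not know whether finitely many test varieties suffice for every pair $(\Gamma,U)$.

Numerical consequences, which extend \cite[Corollary~1.4]{Li} from Schubert polynomials to invariant cones, are given in Section~\ref{sec:cones}.

\section{Preliminaries}

\subsection{Hodge--Lefschetz modules}
We use the conventions of \cite{LZ} and \cite[\S2]{Li}, written in Hermitian form. A Hodge--Lefschetz module of weight $d$ is a finite-dimensional real vector space $V$ with a bigrading $V_\C=\bigoplus V^{p,q}$, where $\overline{V^{p,q}}=V^{q,p}$, and a real bilinear form $S$ pairing $V^{p,q}$ only with $V^{d-p,d-q}$. Put $\langle u,v\rangle=\ii^{-p-q}S(u,\bar v)$ for $u\in V^{p,q}$. By an \emph{operator} we mean a real self-adjoint endomorphism of bidegree $(j,j)$.

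An operator $N$ of bidegree $(1,1)$ is \emph{Lefschetz} if each $N^l$ maps total degree $d-l$ isomorphically onto total degree $d+l$. It \emph{polarizes} $V$ if moreover
\[
(-1)^q\langle u,N^lu\rangle>0\qquad(0\ne u\in V^{p,q}\cap\ker N^{l+1},\quad l=d-p-q\ge0).
\]
The form $\langle\ ,\ \rangle$ is then Hermitian and nondegenerate. Both properties are open and pass to $N\otimes1+1\otimes N'$ on a tensor product \cite[Proposition~2.11]{LZ}.

Let $\mathcal D$ be a connected component of the polarizing locus in a real vector space of commuting $(1,1)$-operators. We use three facts.
\begin{enumerate}[(H1)]
\item $\mathcal D$ is a convex cone, so that $\mathcal D+\overline{\mathcal D}=\mathcal D$. This is due to Kashiwara and Kawai \cite[Proposition~1.2.2]{KK}; see \cite[Proposition~3.11]{LZ}.
\item If $N,L\in\overline{\mathcal D}$ preserve both terms of a graded decomposition $V_\C=V'\oplus V''$, and $N+tL$ is Lefschetz on $V'$ for one $t>0$, then it is so for all $t>0$. Indeed, its monodromy filtration does not depend on $t$ \cite[Theorem~3.3]{CK}, \cite[Proposition~2.14]{LZ}.
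\item A path of Lefschetz operators that meets $\mathcal D$ lies in $\mathcal D$, because the primitive forms stay nondegenerate along it.
\end{enumerate}

Fix $V$, a commutative graded algebra $A$ of operators, and a nonempty relatively open convex cone $\cC\subseteq A^1$ of polarizers. A formal bundle $F$ of rank $e>0$ consists of operators $c_j\in A^j$ for $1\le j\le e$. Its projective bundle module is $V[\xi]/(\xi^e-c_1\xi^{e-1}+\dots+(-1)^ec_e)$. This has weight $d+e-1$, and its form is obtained by extracting the coefficient of $\xi^{e-1}$. Sums and tensor products are defined through Chern roots.

\subsection{Formal principal bundles}
Varieties are complex and irreducible, and $\PP(E)$ parametrizes line quotients. A projective $\Gamma$-variety is assumed to carry an ample equivariant line bundle, which is automatic if it is normal. Morphisms, bundles, resolutions and principalizations on $\Gamma$-varieties are equivariant. We write line bundles additively and identify them with their equivariant Chern classes. For a $\Gamma$-stable divisor $D$, we linearize $\OO(D)$ so that its canonical section is invariant.

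A \emph{formal $\Gamma$-bundle} is an algebra homomorphism $\rho\colon R\to A$ with $\rho(R^{2j})\subseteq A^j$. Fix one. For a projective $\Gamma$-variety $X$, let $N^1_\Gamma(X)\subseteq H^2_\Gamma(X,\R)$ be the span of the line bundles, and put $\cL(X)=\operatorname{span}(\cC)\oplus N^1_\Gamma(X)$.

Suppose that $X$ is smooth of dimension $n$. Then $H^*_\Gamma(X)$ has a pure Hodge structure and is free over $R$, with reduction $H^*(X)$. Hence $V[X]$ is a Hodge--Lefschetz module of weight $d+n$ under
\[
\langle u\otimes\alpha,v\otimes\beta\rangle=\ii^{k^2}\Bigl\langle\rho\Bigl(\int_X\alpha\bar\beta\Bigr)u,\,v\Bigr\rangle\qquad(k=\deg\alpha),
\]
and $\cL(X)$ acts on it by commuting operators. For a vector bundle $E$ on $X$, the module $V[\PP(E)]$ is the projective bundle module of $E$ over $V[X]$.

If $h\in\cC$ and $a\in N^1_\Gamma(X)$ is ample, then $h+\delta a$ polarizes $V[X]$ for small $\delta>0$, locally uniformly in $(h,a)$. To see this, choose a bihomogeneous $R$-basis of $H^*_\Gamma(X,\C)$ and multiply its elements of degree $k$ by $\delta^{k/2}$. As $\delta\to0$, the operator tends to $h\otimes1+1\otimes a$ on $V\otimes H^*(X)$, and $\delta^{-n}$ times the form tends to the product form. All these polarizers therefore lie in one component of the polarizing locus in $\cL(X)$, which we call $\Pol(X)$. Its closure contains $\overline\cC$. If $\Gamma$ acts trivially, then $V[X]=V\otimes H^*(X,\R)$ and $\Pol(X)\supseteq\cC+\Amp(X)$.

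\subsection{Comparison of constituents}
The argument of this subsection is Li's comparison of supports \cite[\S3.4]{Li}, here carried out equivariantly and with nonconstant coefficients.

A \emph{test morphism} is a morphism $f\colon Y\to X$ of projective $\Gamma$-varieties with $Y$ smooth. The equivariant decomposition theorem \cite[Theorem~6.2.5]{BBD}, \cite[\S5]{BL} gives
\[
Rf_*\C_Y[\dim Y]\simeq\bigoplus_{\cK,j}\cK\otimes M_{\cK,j}[-j],
\]
where the $\cK$ are simple equivariant perverse sheaves, the \emph{constituents} of $f$. Each $H^*_\Gamma(X,\cK)$ is a summand of $H^*_\Gamma(Y,\C)$, so it is free over $R$ with reduction $H^*(X,\cK)$. Put $V[\cK]=V\otimes_RH^*_\Gamma(X,\cK)$, a graded $\cL(X)$-module centered in degree $d$.

\begin{lemma}\label{lem:support}
Let $f\colon Y\to X$ be a test morphism, $a$ an ample line bundle on $X$, and $h\in\cC$. For all sufficiently small $\delta>0$, a class $L\in\cL(X)$ satisfies $f^*L\in\clpol Y$ if and only if $h+\delta a+tL$ is Lefschetz on $V[\cK]$ for all $t\ge0$ and all constituents $\cK$ of $f$.
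\end{lemma}

\begin{proof}
Let $v$ be an ample line bundle on $Y$. Perverse sheaves have no negative extensions, so $v$ raises $j$ by at most two. The part raising $j$ by two has the form $1\otimes v_2$, and $v_2$ is Lefschetz on $\bigoplus_jM_{\cK,j}$. Also $a$ is Lefschetz on $H^*(X,\cK)$. Both assertions are cases of relative hard Lefschetz \cite[Theorem~6.2.10]{BBD}.

Choose a homogeneous $R$-basis of $H^*_\Gamma(Y,\C)$ adapted to the decomposition. Multiply the elements of degree $k$ and perverse degree $j$ by $\delta^{k/2}\theta^{j/2}$. The matrix of $h+\delta a+\delta\theta v$ becomes a polynomial in $\delta^{1/2}$ and $\theta^{1/2}$. Its constant term is the Lefschetz operator $h+a+v_2$ on $\bigoplus V\otimes H^*(X,\cK)\otimes M_{\cK,j}$. Thus the operator is Lefschetz on a rectangle $0<\delta<\delta_0$, $0<\theta<\theta_0$. Since $a+\theta v$ is ample on $Y$, this rectangle meets $\Pol(Y)$, and by (H3) it lies in $\Pol(Y)$. In particular $N=h+\delta a\in\clpol Y$. After shrinking $\delta_0$, the same rescaling shows that $N$ is Lefschetz on each $V[\cK]$.

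Suppose that $f^*L\in\clpol Y$. Then $N+tL$ is Lefschetz on $V[\cK]$ for small $t$, hence for all $t\ge0$ by (H2).

Conversely, fix $t_0>0$ and rescale by $\epsilon^{j/2}$ only. As $\epsilon\to0$, the operator $N+tL+\epsilon v$ tends to the Lefschetz operator $(N+tL)\otimes1+1\otimes v_2$, uniformly for $0\le t\le t_0$. By (H3), $N+t_0L+\epsilon v\in\Pol(Y)$ for small $\epsilon$. Let $\epsilon\to0$, divide by $t_0$, and let $t_0\to\infty$.
\end{proof}

\begin{corollary}\label{cor:support}
Let $f\colon Y\to X$ be a test morphism and $L\in\cL(X)$.
\begin{enumerate}[\rm(a)]
\item If $X$ is smooth, $f$ is surjective and $f^*L\in\clpol Y$, then $L\in\clpol X$.
\item If $X$ is smooth, $f$ is a projective bundle and $L\in\clpol X$, then $f^*L\in\clpol Y$.
\item Suppose that $X$ has finitely many orbits $O$, with smooth closures and connected stabilizers. If $L|_{\overline O}\in\clpol{\overline O}$ for all $O$, then $f^*L\in\clpol Y$.
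\end{enumerate}
\end{corollary}

\begin{proof}
In (a) the shifted constant sheaf is a constituent of $f$, and in (b) it is the only one. In (c) every constituent of $f$ is the constituent of an inclusion $\overline O\to X$. In each case apply Lemma~\ref{lem:support} to the morphisms being compared, with a common $\delta$.
\end{proof}

\section{Total nefness and a Nakai criterion}

\subsection{Definition and first properties}
\begin{definition}
A class $L\in\cL(X)$ is \emph{totally nef} if $f^*L\in\clpol Y$ for every test morphism $f\colon Y\to X$. A vector bundle $E$ is totally nef if $\xi=\OO_{\PP(E)}(1)$ is.
\end{definition}

By (H1), the totally nef classes form a closed convex cone. Pullbacks and quotients of totally nef bundles are totally nef. Total nefness also \emph{descends} along any surjection $X'\to X$: given a test morphism $Y\to X$, resolve a component of $Y\times_XX'$ that dominates $Y$ and apply Corollary~\ref{cor:support}(a).

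\begin{lemma}\label{lem:formal}
A totally nef bundle $E\ne0$ on a smooth projective $\Gamma$-variety $X$ is formally nef over $(V[X],\Pol(X))$.
\end{lemma}

\begin{proof}
Choose $b\in\cL(X)$ and $c\in\R$ with $b+c\xi\in\Pol(\PP(E))$. For $N\in\Pol(X)$ and $t>0$, write
\[
N+t\xi=\epsilon(b+c\xi)+(N-\epsilon b)+(t-\epsilon c)\xi .
\]
For small $\epsilon>0$ the last two terms lie in $\clpol{\PP(E)}$, by Corollary~\ref{cor:support}(b) and the hypothesis. Now use (H1).
\end{proof}

\subsection{Adding an effective divisor}
The next lemma is the main new ingredient. Its proof combines restriction to divisors, as in McMullen's induction \cite{McM}, with differentiation of a family of Hodge--Riemann forms, a device used by Ross and Toma \cite{RT}.

\begin{lemma}\label{lem:divisor}
Let $X$ be a smooth projective $\Gamma$-variety and $L=M+D$ in $\cL(X)$, where $M$ is totally nef and $D$ is an effective $\Gamma$-stable $\R$-divisor. If $L$ is totally nef on every component of $D$, then $L$ is totally nef.
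\end{lemma}

\begin{proof}
Let $Y\to X$ be a test morphism. We may assume that its image is not contained in $D$. By Corollary~\ref{cor:support}(a) we may blow up $Y$, so that $D$ pulls back to $\sum m_iD_i$ with $m_i>0$ and $D_i$ smooth. Choose $b\in\Pol(Y)$ restricting into every $\Pol(D_i)$; a class $h+\delta a$ with $a$ ample and $\delta$ small will do, as will its positive multiples. Put
\[
N_s=b+M+sD=b+(1-s)M+sL\qquad(0\le s\le1).
\]
By (H1), $N_0\in\Pol(Y)$ and every $N_s$ polarizes every $V[D_i]$. It suffices to show that $N_1\in\Pol(Y)$, since we may then scale $b$ to zero.

Suppose otherwise. By (H3), there is a least $s_0>0$ such that $N=N_{s_0}$ is not Lefschetz, and $N_s$ polarizes for $s<s_0$. Choose $0\ne x\in V[Y]^{p,q}$ with $N^lx=0$ and $l=d+\dim Y-p-q\ge1$, taking $p+q$ minimal. The module $V[D_i]$ has weight one less, so the restriction $x_i$ of $x$ is primitive there. The projection formula gives
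\begin{equation}\label{eq:derivative}
(-1)^q\langle x,DN^{l-1}x\rangle=\sum_im_i(-1)^q\langle x_i,N^{l-1}x_i\rangle\ge0 .
\end{equation}
Equality would force all $x_i=0$, hence $Dx=0$ and $N_0^lx=N^lx=0$, which is impossible. So \eqref{eq:derivative} is strict.

By minimality, $N_s^{l+2}$ is invertible on $V[Y]^{p-1,q-1}$ for $s$ near $s_0$. The vector
\[
x(s)=x-N_s(N_s^{l+2})^{-1}N_s^{l+1}x
\]
is primitive for $N_s$, depends smoothly on $s$, and equals $x$ at $s_0$. The function $\psi(s)=(-1)^q\langle x(s),N_s^lx(s)\rangle$ is positive just below $s_0$ and vanishes at $s_0$. Hence $\psi'(s_0)\le0$. But $N^lx=0$, so $\psi'(s_0)$ is $l$ times the left side of \eqref{eq:derivative}, a contradiction.
\end{proof}

\begin{proposition}[Nakai criterion]\label{prop:nakai}
Let $L\in\cL(X)$. Suppose that every closed $\Gamma$-stable subvariety $Z\subseteq X$ has a resolution on which $L$ is the sum of a totally nef class and an effective $\Gamma$-stable $\R$-divisor. Then $L$ is totally nef.
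\end{proposition}

\begin{proof}
We show that $L|_Z$ is totally nef by induction on $\dim Z$. The components of the divisor map onto stable subvarieties of smaller dimension. So Lemma~\ref{lem:divisor} applies on the resolution, and the conclusion descends to $Z$.
\end{proof}

\subsection{Extensions, determinants, and tensor products}
\begin{proposition}\label{prop:closure}
Let $X$ be a projective $\Gamma$-variety.
\begin{enumerate}[\rm(a)]
\item If $\Gamma$ acts trivially on $X$ and on a nef bundle $W$, then $W$ is totally nef.
\item An extension of totally nef bundles is totally nef.
\item Let $E$ have rank $r$ and let $\eta\in\cL(X)$. If $\xi+\eta$ is totally nef on $\PP(E)$, then $c_1(E)+r\eta$ is totally nef.
\item A tensor product of totally nef bundles is totally nef.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) An ample line bundle on $\PP(W)$ has an effective multiple on every subvariety. It is therefore totally nef by Proposition~\ref{prop:nakai}, and $\xi$ is a limit of rational ample classes.

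(b) Let $0\to E'\to E\to E''\to0$ be exact and let $Z\subseteq\PP(E)$ be stable. If $E'\to\OO(1)$ vanishes on $Z$, then $Z\subseteq\PP(E'')$. Otherwise, on a suitable resolution of $Z$, its image is $\OO(1)(-D)$ with $D$ effective and stable. This line bundle is a quotient of $E'$, so Proposition~\ref{prop:nakai} applies.

(c) We use the Vandermonde class, as in \cite{LS} and \cite[Proposition~3.4]{Li}. After pulling back along a test morphism, we may assume that $X$ is smooth, and we must show that $c_1(E)+r\eta\in\clpol X$. Let $Y$ be the $r$-fold fiber power of $\PP(E)$ over $X$, with hyperplane classes $\xi_i$. The sign-isotypic part of $H^*_\Gamma(Y)$ is the top exterior power of $H^*_\Gamma(\PP(E))$ over $H^*_\Gamma(X)$. It is free on $\prod_{i<j}(\xi_i-\xi_j)$, and $\sum\xi_i$ acts on it by the trace of $\xi$, namely $c_1(E)$. Thus $V[X]$ is a summand of $V[Y]$ with the same center.

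Choose an ample $a$ on $X$, then small $\theta>0$, then small $\delta>0$, so that
\[
N=h+\delta\bigl(a+\theta\textstyle\sum\xi_i\bigr)\in\Pol(Y),\qquad N'=h+\delta(a+\theta c_1(E))\in\Pol(X).
\]
By (H1), $N+t\sum(\xi_i+\eta)$ polarizes $V[Y]$ for all $t\ge0$. Hence $N'+t(c_1(E)+r\eta)$ is Lefschetz on $V[X]$ and lies in $\Pol(X)$ by (H3). Let $t\to\infty$.

(d) Let $Z\subseteq\PP(E\otimes E')$ be stable, and let $q\ge1$ be the generic rank of the pairing $E\otimes E'\to\OO(1)$ on $Z$. Its two kernels define rational maps to Grassmann bundles. On a resolution of $Z$ where these are morphisms, the pairing factors through $Q\otimes Q'$, for rank $q$ quotient bundles $Q$ of $E$ and $Q'$ of $E'$. Its determinant is a nonzero invariant section, so
\[
q\xi=c_1(Q)+c_1(Q')+D
\]
with $D$ effective and stable. Apply (c) and Proposition~\ref{prop:nakai}.
\end{proof}

\section{Finite criteria for total nefness}

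\subsection{Posets}
\begin{proof}[Proof of Theorem~\ref{thm:poset}]
To deduce (a) from (b), let $B$ be a point and take $W_p=W=\C$ for $p\in I$ and $W_p=0$ otherwise. To deduce it from (c), take a single trivial line bundle for $(G'_q)$.

Assume (a). Put $U=\bigoplus U_p$ with $\dim U_p=\rk G_p$. Let $\Gamma$ be the unit group of the algebra of endomorphisms carrying each $U_p$ into $\bigoplus_{q\ge p}U_q$. It retracts onto $\prod\mathrm{GL}(U_p)$, so equivariant Chern classes can be computed on that subgroup, and $c_j(U_p)\mapsto c_j(G_p)$ defines a formal $\Gamma$-bundle. For an order ideal $I$, the quotient representation $U_I=U/\bigoplus_{p\notin I}U_p$ has the Chern operators of $F_I$.

Let $\phi=(\phi_p)$ be a nonzero functional on $U$, and let $I$ be the order ideal generated by its support. The orbit of $\phi$ consists of all functionals supported on $I$ that are nonzero at each maximal element of $I$. Indeed, the diagonal blocks of $\Gamma$ move the maximal components transitively, and the remaining blocks adjust the other components freely. So $\PP(U)$ has finitely many orbits, with closures $\PP(U_I)$. Stabilizers are unit groups of subalgebras, hence connected. By (a), the connected set $\cC+\R_{>0}\xi$ lies in $\Pol(\PP(U_I))$, so $\xi$ lies in its closure. By Corollary~\ref{cor:support}(c), $U$ is totally nef.

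In (b), let $\Gamma$ act trivially on $B$ and $W$. Then $U\otimes W$ is totally nef by Proposition~\ref{prop:closure}. The subbundle $\bigoplus U_p\otimes\ker(W\to W_p)$ is $\Gamma$-stable, and the quotient has the Chern operators of $\bigoplus G_p\boxtimes W_p$. Now apply Lemma~\ref{lem:formal}.

In (c), form $U'$ and $\Gamma'$ from the second family and work with $\Gamma\times\Gamma'$. The same orbit argument shows that $U$ and $U'$ are totally nef, hence so is $U\otimes U'$. Every order ideal of $\Pi\times\Pi'$ defines a quotient of this representation.
\end{proof}

\subsection{Finitely many orbits}
\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
The simple equivariant perverse sheaves are the $\IC(\overline O,\mathcal E)$. Each is a constituent of a test morphism. Indeed, for $O=\Gamma x$, take a smooth projective completion of $\Gamma/\Gamma_x^\circ$ that maps to $\overline O$; over $O$, its direct image contains the regular representation of $\Gamma_x/\Gamma_x^\circ$. The theorem is now Lemma~\ref{lem:support} with $a=L$ and $\delta$ arbitrarily small.
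\end{proof}

\subsection{Reductive groups}
Let $\Gamma\to\bG$ be any homomorphism to a connected reductive group, and let $\bB\subseteq\bG$ be the Borel subgroup of negative roots. A real weight $\mu$ defines a class $L_\mu$ on $\bG/\bB$. Fix a rational Weyl-invariant inner product on weights. Write $\beta\le\mu$ if $\mu-\beta$ is a nonnegative real combination of the simple roots $\alpha_i$.

\begin{proposition}\label{prop:borelweil}
Let $U$ be the irreducible representation of $\bG$ of highest weight $\lambda$. If $L_\lambda$ is totally nef on the $\Gamma$-variety $\bG/\bB$, then $U$ is totally nef.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the closed convex cone of dominant real weights $\mu$ with $L_\mu$ totally nef. We first show that $\Sigma$ contains every dominant $\beta\le\lambda$.

Let $\mu\in\Sigma$ have $c=\langle\mu,\alpha_i^\vee\rangle>0$, and let $\bP_i$ be the minimal parabolic subgroup for $\alpha_i$. The first projection of $\bG/\bB\times_{\bG/\bP_i}\bG/\bB$ is a $\PP^1$-bundle with a section, so it is $\PP(E)$ for an equivariant bundle $E$ of rank two. Under the second projection, $L_\mu$ pulls back to $c\xi+\eta$, with $\eta$ coming from the base, and $L_{\alpha_i}$ pulls back to the relative tangent class $2\xi-c_1(E)$. Thus $L_{\mu-c\alpha_i/2}$ pulls back to $\frac c2c_1(E)+\eta$. By Proposition~\ref{prop:closure}(c) and descent, it is totally nef. Convexity gives $\mu-\epsilon\alpha_i\in\Sigma$ for small $\epsilon>0$.

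Now choose $\mu=\beta+\sum c_i\alpha_i\in\Sigma$ with all $c_i\ge0$ and $\sum c_i$ minimal. If $\mu\ne\beta$, then $(\mu-\beta,\mu-\beta)>0$ gives an index with $c_i>0$ and $(\mu,\alpha_i)>(\beta,\alpha_i)\ge0$. The previous paragraph contradicts minimality. Hence $\beta\in\Sigma$.

Next we use instability, as Ramanan and Ramanathan did for semistable bundles \cite{RR}. By \cite[\S\S12--13]{Kir}, $\PP(U)$ is a finite union of locally closed $\bG$-stable strata $S_\beta$, indexed by certain rational dominant $\beta$ in the convex hull of the weights of $U$. They have the following description. Let $\bP_\beta\supseteq\bB$ be the parabolic subgroup of $\beta$, and let $U_\beta$ be the quotient of $U$ by the weight spaces with $(\mu,\beta)<(\beta,\beta)$. Then $S_\beta$ is the isomorphic image of the open subset of $\bG\times^{\bP_\beta}\PP(U_\beta)$ on which some invariant section of a positive multiple of $\xi-L_\beta$ is nonzero.

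Let $Z\subseteq\PP(U)$ be a $\Gamma$-stable subvariety with generic point in $S_\beta$. The closure of $Z\cap S_\beta$ in $\bG\times^{\bP_\beta}\PP(U_\beta)$ is birational to $Z$. On a resolution of this closure, $\xi=L_\beta+D$ with $D$ effective and stable. Since $\beta\le\lambda$, the class $L_\beta$ is totally nef on $\bG/\bB$, hence on $\bG/\bP_\beta$. Apply Proposition~\ref{prop:nakai}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
By Proposition~\ref{prop:borelweil}, $U$ is totally nef if and only if $\xi|_{\bG/\bP}$ is. The group $\Gamma$ has finitely many orbits on $\bG/\bP$. Its stabilizers are intersections of two parabolic subgroups and so are connected. Apply Theorem~\ref{thm:orbit}.
\end{proof}

\begin{remark}[Nonlinear orbit closures are needed]\label{rem:sharp}
Take $V=H^*(\PP^2,\R)$ with hyperplane class $h$. For a formal bundle of rank two or three, the nontrivial Lefschetz determinants of $\xi$ are $c_1^2-c_2$ and $-c_2$. So the bundle is formally nef exactly when $c_1^2-c_2$ and $c_2$ are positive after every twist by $sh$ with $s>0$.

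Let $\Gamma=\mathrm{GL}_2$ and give the standard representation $F$ the classes $c_1=2h$ and $c_2=5h^2$. Then $F$ is not formally nef. For $U=\Sym^2F$ and $w=2+s$, the two numbers are $6w^2-16$ and $3w^2+16$. Thus $U$ is formally nef, and it has no other nonzero quotient representation. It is not totally nef, since $\xi$ restricts to $2\xi_F$ on the conic $\PP(F)\subseteq\PP(U)$.
\end{remark}

\section{Transfer from principal bundles on curves}

A \emph{$\Gamma$-curve} in a projective $\Gamma$-variety $X$ is a triple $(C,\cP,\sigma)$ consisting of a smooth projective curve, a principal $\Gamma$-bundle on it, and a section of $X_\cP\to C$. For a line bundle $L$ on $X$, put $\deg_\sigma L=\deg\sigma^*L_\cP$. Given a trivialization of $\cP$ near $c\in C$ and a rational map $g\colon C\dashrightarrow\Gamma$, we can \emph{reglue} $\cP$ at $c$ by $g$. The bundle is unchanged away from $c$, and $\sigma$ extends over $c$ by properness.

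The next two subsections are purely geometric.

\subsection{Duality for invariant divisors}
By \cite[Theorem~0.2]{BDPP}, a divisor on a smooth projective variety is pseudoeffective if it has nonnegative degree on the general member of every covering family of curves. We need an equivariant form. Detecting stable divisors by arcs in an orbit is an idea of Luna and Vust \cite{LV}.

\begin{proposition}\label{prop:duality}
Let $Y$ be a smooth projective $\Gamma$-variety, $Y^\circ$ a dense stable open subset, and $M$ a line bundle. Suppose that $\deg_\sigma M\ge0$ for every $\Gamma$-curve lying generically in $Y^\circ$. Then there is a line bundle $M'$ such that, for every rational $\epsilon>0$, some positive multiple of $M+\epsilon M'$ has a nonzero invariant section.
\end{proposition}

\begin{proof}
\emph{Step 1: an invariant rational section.}
For $y\in Y^\circ$, the group $\Gamma_y^\circ$ acts trivially on $M_y$. Otherwise some cocharacter of $\Gamma_y^\circ$ acts nontrivially. It induces $\Gamma$-bundles from $\OO_{\PP^1}(\pm1)$, with sections given by $y$, and one of these has negative degree.

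Hence general orbits in the total space of $M$ have the same dimension as general orbits in $Y$. By Rosenlicht's theorem \cite{Ros}, that total space has an invariant rational function outside $\C(Y)$. Write it as a reduced fraction of polynomials in a fiber coordinate. The ratio of any two of the monomials that occur is invariant, and one such ratio has positive degree. After replacing $M$ by a multiple, we thus have an invariant rational section $s\ne0$. Shrink $Y^\circ$ so that $s$ is invertible on it and it has a geometric quotient \cite{Ros}.

\emph{Step 2: a model of the quotient.}
Resolve the quotient map to a morphism $Y_1\to T_0$ of smooth projective varieties. The reduced fiber theorem \cite[Theorem~2.1$'$]{BLR}, \cite[Theorem~3.5.5]{Tem} provides an alteration $T\to T_0$ and a finite morphism $Y'\to Y_1\times_{T_0}T$, an isomorphism over the generic point of $T$, such that $f\colon Y'\to T$ is flat with reduced fibers. These properties survive further alterations of $T$, so we take $T$ smooth and projective. Then $Y'$ is normal by Serre's criterion. It is therefore the normalization of the dominant component of $Y_1\times_{T_0}T$, and $\Gamma$ acts on it.

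The projection $\pi\colon Y'\to Y$ is generically finite. Over a dense open $T^\circ\subseteq T$, each fiber of $f$ is irreducible and meets $\pi^{-1}(Y^\circ)$ in a single orbit. Put $Y''=\pi^{-1}(Y^\circ)\cap f^{-1}(T^\circ)$.

Let $\tau_0,\dots,\tau_m\colon C\to Y'$ be maps from a smooth projective curve that meet $Y''$ and have the same composite with $f$. Let $i\colon C\to\{0,\dots,m\}$ vanish at all but finitely many points. We claim that
\begin{equation}\label{eq:glue}
\sum_{c\in C}\ord_c\tau_{i(c)}^*s\ge0 .
\end{equation}
Passing to a finite cover of $C$ multiplies the sum by the degree. We may therefore assume that $\tau_j=g_j\tau_0$ for rational maps $g_j\colon C\dashrightarrow\Gamma$. Reglue the trivial bundle by $g_{i(c)}$ at each $c$ with $i(c)\ne0$. The section $\pi\tau_0$ becomes a section $\sigma$ that reads $\pi\tau_{i(c)}$ near $c$. Since $s$ is invariant, the sum equals $\deg_\sigma M$, which proves the claim.

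\emph{Step 3: the divisor of $s$.}
No polar component of $s$ on $Y'$ dominates $T$. Otherwise choose a general point of such a component, and a curve $\tau_1$ in its fiber that passes through this point and meets $Y''$. Using $\tau_1$ at that point and a constant $\tau_0$ elsewhere contradicts \eqref{eq:glue}.

Choose a relatively generated line bundle $J$ on $Y'$ so ample that $f_*J$ and $f_*(J\otimes M)$ are locally free and commute with base change. Multiplication by $s$ is a nonzero rational section of $\mathcal Hom(f_*J,f_*(J\otimes M))$. After blowing up $T$, it spans a line subbundle; let $D$ be its divisor as a rational section of that line bundle. Dividing $s$ by a local equation of $D$ gives a regular section of $M$ that is nonzero on each fiber. The fibers are reduced, so
\[
\dv(\pi^*s)=f^*D+D',
\]
where $D'$ is effective and its support contains no fiber of $f$.

\emph{Step 4: $D$ is pseudoeffective.}
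Let $C\to T$ be a map from a smooth projective curve that meets $T^\circ$. By flatness, $Y'\times_TC$ is irreducible. Each of its fibers has a point outside $D'$, and this point lies on an irreducible curve that dominates $C$ and meets $Y''$. Finitely many of these curves, with $D'$ removed, together surject onto $C$. Take a Galois cover $C'\to C$ dominating them all, and take all Galois conjugates of the resulting maps $C'\to Y'$. We obtain maps $\tau_j$ such that at every point of $C'$ at least one avoids $D'$. Choose $i(c)$ accordingly, with $i(c)=0$ whenever possible. Then \eqref{eq:glue} reads $\deg(D|_{C'})\ge0$. By \cite{BDPP}, $D$ is pseudoeffective.

Let $D_1$ be an ample divisor on $T$. For rational $\epsilon>0$, there are $k>0$ and $\phi\in\C(T)^\times$ with $k(D+\epsilon D_1)+\dv\phi\ge0$. Pull back by $f$, add $kD'$, and push forward by $\pi$:
\[
k\deg(\pi)\dv s+k\epsilon\,\pi_*f^*D_1+\dv(\operatorname{Nm}_\pi f^*\phi)\ge0 .
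\]
The norm is invariant, so $M'=\OO(\pi_*f^*D_1)$ has the required property.
\end{proof}

\subsection{A linear estimate}
Write $\mu_{\min}$ for the least Harder--Narasimhan slope of a bundle on a curve. In characteristic zero a bundle is nef exactly when $\mu_{\min}\ge0$, and tensor products of semistable bundles are semistable \cite[\S6.4]{Laz}.

\begin{proposition}\label{prop:estimate}
Let $L$ be a line bundle on $X$ such that $\deg_\sigma L\ge0$ for every $\Gamma$-curve with $U_\cP$ nef. There is an integer $t\ge0$ such that, for every $\Gamma$-curve and every $\delta\ge0$,
\[
\mu_{\min}(U_\cP)\ge-\delta\quad\Longrightarrow\quad\deg_\sigma L\ge-t\delta .
\]
\end{proposition}

\begin{proof}
Put $r=\dim U$. Implied constants depend only on $\Gamma,U,X,L$. Fix finitely many homomorphisms $\gamma$ from $\mathbb G_m$ or $\mathbb G_a$ to $\Gamma$ whose tangent vectors $\dot\gamma$ span the Lie algebra. A \emph{move} is a regluing at one point, with local coordinate $z$, by $\gamma(z^{\pm1})$ in the multiplicative case or by $\gamma(\epsilon/z)$ in the additive case. In any fixed representation, these maps and their inverses have poles of bounded order. Writing $L$ as a difference of very ample bundles, we see that a move changes $\mu_{\min}(U_\cP)$ and $\deg_\sigma L$ by $O(1)$. It therefore suffices to make $U_\cP$ nef in $O(\delta)$ moves.

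Let $\theta(\cP)\in\operatorname{Hom}(X^*(\Gamma),\mathbb Z)$ record the degrees of the line bundles associated with characters. The multiplicative $\gamma$ generate a subgroup $\Lambda$ of finite index. We may assume $\delta>0$. The assertion is homogeneous under finite covers of $C$, so we may also assume that $\delta\ge1$, that $\theta(\cP)\in\Lambda$, and that $C$ has gonality greater than $r^2(r^2+1)$. For the last condition, let $C$ dominate a curve of large gonality.

\emph{Step 1: invariant quotients.}
Only finitely many characters occur as $\det Q_0$ for a quotient representation $Q_0$ of $U$. Hence the conditions $\theta(\det Q_0)\ge0$ define a rational polyhedral cone $\Theta$. We have $\theta(\cP)(\det Q_0)\ge-r\delta$. The distance to a polyhedral cone is at most a constant times the largest violation of its inequalities \cite{Hof}, and every point of $\Theta$ is within bounded distance of $\Theta\cap\Lambda$. So $O(\delta)$ moves achieve $\theta(\cP)\in\Theta$.

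\emph{Step 2: the destabilizing quotient.}
Let $S\subseteq U_\cP$ be the part of the Harder--Narasimhan filtration with slopes $\ge0$. Put $Q=U_\cP/S$ and $\nu=-\deg Q$, so that $\nu=O(\delta)$. Every quotient sheaf of $U_\cP$ has degree at least $-\nu$, and $Q$ is the only one of degree $-\nu$ and rank at most $\rk Q$. If $\nu=0$, then $U_\cP$ is nef. Assuming $\nu>0$, we show that at most two moves decrease $(\nu,-\rk Q)$ lexicographically without changing $\theta(\cP)$. Repeating this at most $r\nu$ times completes the proof.

For general $c\in C$, the fiber $S_c$ is not $\Gamma$-stable. Otherwise $Q$ would be given by a map from $C$ to the $\Gamma$-fixed locus of a Grassmannian of $U$. Its degree would be the Pl\"ucker degree of that map plus some $\theta(\cP)(\det Q_0)$, hence nonnegative.

The bundle $\cH=\mathcal Hom(S,Q)$ has negative slopes, so $H^0(\cH)=0$. We claim that $H^0(\cH(c))=0$ for general $c$. Otherwise choose nonzero sections with poles at distinct points $c_0,\dots,c_{r^2}$. They are linearly independent in $H^0(\cH(\sum c_i))$, so the subsheaf they generate has more sections than its rank and is nontrivial. Its determinant is globally generated, of positive degree less than $r^2(r^2+1)$. This contradicts the bound on the gonality.

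\emph{Step 3: deformation.}
Choose a general $c$, a trivialization near $c$, and $\gamma$ with $\dot\gamma(S_c)\not\subseteq S_c$. For small $\epsilon$, let $\cP_\epsilon$ be obtained by regluing along the boundary of a small disc around $c$, by $\gamma(\epsilon/z)$ in the additive case and by $\gamma(1+\epsilon/z)=\gamma(z+\epsilon)\gamma(z)^{-1}$ in the multiplicative case. This is a holomorphic family with $\cP_0=\cP$. Each member arises from at most two moves and has the same $\theta$.

The obstruction to lifting $Q$ to first order lies in $H^1(\cH)$. It is the image of the nonzero polar part $\dot\gamma/z\in\cH(c)|_c$ under the connecting map, which is injective because $H^0(\cH(c))=0$. Since also $H^0(\cH)=0$, the relative Quot space has zero tangent space at $[Q]$. So $[Q]$ is an isolated point. By semicontinuity and the properness of relative Quot spaces, for small $\epsilon\ne0$ the bundle $U_{\cP_\epsilon}$ has no quotient of degree below $-\nu$, and none of degree $-\nu$ and rank at most $\rk Q$. This is the required decrease.
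\end{proof}

\subsection{Proof of the transfer theorem}
We return to a formal $\Gamma$-bundle. Let $\mathcal B$ be the variety of Borel subgroups of $\Gamma$. The following lemma absorbs the error term in Proposition~\ref{prop:duality}.

\begin{lemma}\label{lem:difference}
For every line bundle $L'$ on a smooth projective $\Gamma$-variety $Z$, there is $a\in\cL(Z\times\mathcal B)$ such that $a$ and $a+L'$ are totally nef.
\end{lemma}

\begin{proof}
Write $L'=J_1-J_2$ with $J_i$ globally generated. On $\mathcal B$, the representation $H^0(Z,J_i)$ has a filtration by subbundles whose graded pieces $\Lambda_{ij}$ are line bundles. As $\Pol(\mathcal B)$ is an open cone, there is a class $b$ with $b+\Lambda_{ij}\in\Pol(\mathcal B)$ for all $i,j$. These classes are totally nef by Corollary~\ref{cor:support}(c). On any stable subvariety of $Z\times\mathcal B$, the first step of the filtration that maps nontrivially to $J_i$ gives a nonzero map $\Lambda_{ij}\to J_i$. By Proposition~\ref{prop:nakai}, $J_i+b$ is totally nef. Take $a=J_2+b$.
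\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Replacing $X$ by $\PP(E)$, we may assume that $E=L$ is a line bundle. Take $t$ from Proposition~\ref{prop:estimate}. We prove by induction on dimension that $L$ is totally nef on every closed stable subvariety $Z_0\subseteq X$. Let $Z\to Z_0$ be a resolution.

Put $r=\dim U$ and $W=U^{\oplus r}\oplus\C$. Let $Y=Z\times\PP(W^\vee)$, where the second factor parametrizes lines in $W$ and has hyperplane class $\zeta$. Let $Y^\circ$ be the open subset where the line is spanned by $(u_1,\dots,u_r,1)$ for a basis $(u_i)$ of $U$.

A $\Gamma$-curve lying generically in $Y^\circ$ determines a line subbundle $N\subseteq W_\cP$ of degree $-\delta$, where $\delta=\deg_\sigma\zeta$. The map $N\to\OO_C$ is nonzero, so $\delta\ge0$. The map $N^{\oplus r}\to U_\cP$ is generically surjective, so $\mu_{\min}(U_\cP)\ge-\delta$. Proposition~\ref{prop:estimate} gives $\deg_\sigma(L+t\zeta)\ge0$.

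Apply Proposition~\ref{prop:duality} to $L+t\zeta$, and write $M'=L'+t'\zeta$ with $L'$ on $Z$. For each rational $\epsilon>0$, the resulting invariant section is a nonzero equivariant map
\[
\Sym^jW\otimes\OO_Z\longrightarrow k(L+\epsilon L')
\]
for some $j\ge0$ and $k>0$. Its source is totally nef by Proposition~\ref{prop:closure}. After principalizing its image by a blowup $Z'\to Z$, we therefore have $L+\epsilon L'=M+D$, with $M$ totally nef and $D$ effective and stable.

Choose $a$ as in Lemma~\ref{lem:difference}; it does not depend on $\epsilon$. On $Z'\times\mathcal B$,
\[
L+\epsilon(L'+a)=(M+\epsilon a)+D .
\]
Each component of $D\times\mathcal B$ maps into a proper closed stable subvariety of $Z_0$. By induction, the left side is totally nef on it. Lemma~\ref{lem:divisor} shows that $L+\epsilon(L'+a)$ is totally nef on $Z'\times\mathcal B$, hence on $Z\times\mathcal B$. Let $\epsilon\to0$ and descend to $Z_0$.
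\end{proof}

\section{An application to invariant cones}\label{sec:cones}

A $\Gamma$-stable subvariety $K\subseteq U$ of codimension $k$ has an equivariant class $[K]\in R^{2k}$. The next statement is a formal version of the positivity of cone classes due to Fulton and Lazarsfeld \cite{FL}. For matrix Schubert varieties and their products, $[K]$ is a product of Schubert polynomials, and one recovers \cite[Corollary~1.4]{Li}.

\begin{corollary}
Suppose that $V^{p,q}=0$ for $\min(p,q)<0$ and that $V^{0,0}=\C e$ with $e$ real. Let $U$ be totally nef, and let $K\subseteq U$ be an irreducible closed $\Gamma$-stable cone of codimension $k\le d$. For $D_1,\dots,D_s\in\overline\cC$, the polynomial
\[
\bigl\langle e,\ \rho([K])\,(t_1D_1+\dots+t_sD_s)^{d-k}e\bigr\rangle
\]
is Lorentzian or zero. In particular, its coefficients are nonnegative.
\end{corollary}

\begin{proof}
Let $Y$ be a resolution of the closure of $K$ in the space of lines in $U\oplus\C$. The bundle $Q=(U\oplus\C)/\OO(-1)$, of rank $r=\dim U$, is totally nef. It is thus formally nef over $(V[Y],\Pol(Y))$ by Lemma~\ref{lem:formal}. Put $c=c_r(Q)$. On the ambient projective space, the section $(0,1)$ of $Q$ cuts out the origin of $U$ transversally, so $\int_Yc=[K]$.

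By top Chern descent \cite[Theorem~8.10(a)]{LZ}, the image $cV[Y]$, with form $\langle cx,cy\rangle=\langle x,cy\rangle$, has weight $d+\dim Y-r=d-k$ and is polarized by $\Pol(Y)$. It vanishes in negative bidegrees, and its $(0,0)$-part is spanned by $c(e\otimes1)$. The displayed polynomial is the volume polynomial of this vector in the classes $D_i\in\clpol Y$. Such a polynomial is Lorentzian or zero by the mixed Hodge--Riemann relations \cite[Lemma~6.1]{Li}.
\end{proof}

\end{document}
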